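\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sg}{S_{\mathrm{glob}}}
\newcommand{\Sl}{S_{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
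\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Bilevel gradient methods for generic nonconvex lower levels\\ and the secant qualification condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a gradient method for bilevel programs with a smooth nonconvex lower level. For almost every such program, in any dimension, its iterates converge almost surely to a strong local minimizer of the bilevel problem itself, at a linear rate in outer iterations. ``Almost every'' refers to a linear tilt of both objectives and a weight decay on the lower one. The method penalizes the \emph{backward error} of the lower level. This penalty is weakly convex, and it is exact under a \emph{secant qualification condition} which we show to be generic. Without any qualification, the limit is a strong local minimizer for a perturbed lower level, with a perturbation as small as desired. The inner loop calls a lower-level solver, which reduces to an eigenvector computation for the local-minimum relaxation. In contrast, the single-step multi-step hypergradient method oscillates forever on an open set of problems.
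\end{abstract}

\section{Introduction}

Hyperparameter tuning, meta-learning and principal--agent models all ask a leader to optimize over the solutions of another optimization problem. That problem is often nonconvex, and this is where the theory of bilevel gradient methods is least complete. We study
\begin{equation}\label{BL}\tag{BL}
\min_{x\in\RR^n,\ y\in\RR^m} f(x,y)\qquad\text{s.t.}\quad y\in\argmin g(x,\cdot),
\end{equation}
with a smooth upper level $f$ and a smooth lower level $g$, together with its relaxation to local minimizers of $g(x,\cdot)$.

Our starting point is the work of Bolte, L\^e, Pauwels and Vaiter \cite{BLPV}. They show that a single-step multi-step method approaches approximate critical points of the relaxation when $g$ is semi-algebraic and $g(x,\cdot)$ is a Morse function for \emph{every} $x$. They also show that this condition is not generic, and they ask what can be proved for generic lower levels, where minimizers appear and disappear and the iterates can jump \cite[\S3.2]{BLPV}. We answer this question, both for the relaxation and for \eqref{BL}.

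\subsection{The secant qualification condition and a backward error algorithm}

\paragraph{Secant qualification condition:}
The feasible set of a smooth bilevel program can be as wild as an arbitrary closed set \cite{BLPVhard}. This pathology is exceptional. Consider the perturbations
\begin{equation}\label{eq:pert}
g_{a,\tau}(x,y)=g(x,y)-\ip{a}{y}+\frac{\tau}{2}\|y\|^2,\qquad f_c(x,y)=f(x,y)-\ip{c}{(x,y)} .
\end{equation}
A critical point $y$ of $g(x,\cdot)$ is a global minimizer exactly when all second divided differences of $g(x,\cdot)$ at $y$ are nonnegative. The weight decay $\tau$ shifts all of these by the same amount. Sard's theorem then gives a qualification condition at every feasible point, for almost every $(a,\tau)$ (Theorem~\ref{th:generic}). Under this condition the feasible set is locally diffeomorphic to a convex set (Proposition~\ref{prop:convex}). Degenerate Hessians and continua of tied minimizers are allowed.

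\paragraph{Convergence of a backward error bilevel gradient method:}
We measure the infeasibility of $(x,y)$ by the size of the smallest $(a,\tau)$ for which $y$ minimizes $g_{a,\tau}(x,\cdot)$. This backward error is always weakly convex. Algorithm~\ref{alg:outer} alternates one noisy gradient step on $f$ with several steps that reduce the backward error. Our main result, Theorem~\ref{th:main}, has the following consequence (Corollary~\ref{cor:generic}).
\begin{quote}\em
Let $f$ be $C^2$ and superlinear, and let $g$ be $C^\infty$ and bounded below. For almost every $(a,\tau)$ with $\tau>0$ and almost every $c$, from any feasible point and with suitable parameters, the method converges almost surely to a strong local minimizer of \eqref{BL} with data $(f_c,g_{a,\tau})$. The convergence is linear in the number of outer iterations.
\end{quote}
No Morse, Polyak--\L ojasiewicz (PL) or semi-algebraicity assumption is made. The inner loop uses a lower-level solver, which cannot be avoided since the limit contains a global minimizer of the lower level. For the relaxation, the same result holds with a smallest eigenvector of $\nabla^2_{yy}g$ in place of the solver.

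The method also has guarantees when $g$ is not generic. Its limit is then a strong local minimizer for a lower level within any prescribed distance $\delta$ of $g$. It finds an $\epsilon$-stationary point for such a lower level in $O(\delta^{-1}\epsilon^{-2})$ outer iterations, with no explicit dependence on the dimension (Theorem~\ref{th:rate}).

\paragraph{Hysteresis of the hypergradient method:}
A change of algorithm is needed. On an open set of problems with $n=m=1$, the method of \cite{BLPV} oscillates forever, for every large number of inner steps and every small outer step size (Theorem~\ref{th:cycle}). Its convergence theorem therefore does not extend to generic lower levels.

\subsection{Related work}

Mirrlees \cite{Mirrlees} observed that solutions of \eqref{BL} may lie where the follower is indifferent between distant minimizers, so that the first-order conditions of the lower level do not suffice. The value function constraint accounts for such ties, but it violates the usual qualification conditions. This led to partial calmness \cite{YZ95} and to formulations that add first- or second-order conditions to the value function constraint \cite{YZ10,MYYZ}. Jongen and Shikhman \cite{JS} described generic bilevel feasible sets for a scalar leader. Ke, Yao, Ye and Zhang \cite{KYYZ} deduced generic partial calmness of the combined formulation, also for $n=1$. These two works allow lower-level constraints, which we do not. Generic properties of the KKT relaxation are studied in \cite{AS}.

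Gradient methods beyond strong convexity mostly rely on PL-type conditions \cite{ShenChen,Kwon} or on Morse and Morse--Bott conditions for all $x$ \cite{AM,BLPV}. The norm of $\nabla_y g$ is used as an exact penalty in \cite{ZLL}; it does not distinguish minimizers from other critical points. Two recent works treat general nonconvex lower levels. Jiang, Li, Bi, Hong and Zhang \cite{JLBHZ} replace the follower by the output of a fixed algorithm and smooth the resulting objective. Zhang, Yu, Velasquez, Bastian and Liu \cite{ZYVBL} use the same second-order relaxation as we do, and measure progress by the hypergradient of a regularized lower level. Neither asserts convergence to local minimizers of \eqref{BL} or of its relaxation. Global schemes such as \cite{MLB} solve \eqref{BL} by a global search in both variables. To our knowledge, no gradient method was known to converge to local minimizers of \eqref{BL} on a generic class of nonconvex lower levels.

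Our proofs adapt several known ideas. Backward error comes from numerical analysis \cite{Wilkinson}. Sard arguments for constraint systems and for minima of smooth functions appear in \cite{BHP,BDDR}. Generic nondegeneracy of nonsmooth critical points appears in \cite{Fu} for sets of positive reach and in \cite{DIL} for semi-algebraic functions. Escape from saddle points through noise goes back to Pemantle \cite{Pemantle}, and convergence to local minimizers of generic semi-algebraic weakly convex functions is proved in \cite{DD,DDJ,BHS}. Section~\ref{sec:proof} follows this line. What brings bilevel programs within its reach is the weakly convex exact penalty constructed here. The oscillation of Section~\ref{sec:cycle} is a relaxation oscillation of van der Pol type; see \cite{Takens}.

\section{Presentation of the problem and main algorithm}

\subsection{The bilevel problem and the lower-level backward error}

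Write $w=(x,y)\in\RR^d$, with $d=n+m$. Norms are Euclidean norms or operator norms. We use two feasible sets,
\[
\Sg(g)=\{w: y\in\argmin g(x,\cdot)\},\qquad
\Sl(g)=\{w:\nabla_y g(w)=0,\ \nabla^2_{yy}g(w)\succeq0\}.
\]
The first is that of \eqref{BL}. The second is generically the closure of the graph of local minimizers, which is the relaxation studied in \cite{BLPV}; see Proposition~\ref{prop:convex}. \emph{Throughout, $S(g)$ denotes either of these sets, and every statement holds for both.} A point $w^\star\in S$ is a \emph{strong local minimizer} of $f$ on $S$ if $f(w)\ge f(w^\star)+\gamma\|w-w^\star\|^2$ for some $\gamma>0$ and all $w\in S$ near $w^\star$.

\begin{assumption}[Regularity and growth]\label{ass:data}
(i) $f$ is $C^2$ and $f(w)/\|w\|\to+\infty$ as $\|w\|\to\infty$.\\
(ii) $g$ is $C^4$ and $\liminf_{\|y\|\to\infty}\inf_{\|x\|\le M}g(x,y)/\|y\|^2>0$ for every $M>0$.
\end{assumption}

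If $g$ is bounded below, then $g_{a,\tau}$ has the growth required in (ii) for every $\tau>0$.

Let $\Xi=\Sph^{m-1}\times\RR$ when $S=\Sg$, and $\Xi=\Sph^{m-1}\times\{0\}$ when $S=\Sl$. In both cases $\Xi$ is a manifold without boundary. For $\xi=(u,r)\in\Xi$, define the \emph{secant curvature}
\[
q(w,\xi)=2\int_0^1(1-t)\,\ip{\nabla^2_{yy}g(x,y+tru)\,u}{u}\,dt .
\]
It is a $C^2$ function, equal to $\ip{\nabla^2_{yy}g(w)u}{u}$ for $r=0$. For $r\ne0$, Taylor's formula gives
\begin{equation}\label{eq:secant}
q(w,\xi)=\frac{2}{r^2}\Big(g(x,y+ru)-g(x,y)-r\ip{\nabla_y g(w)}{u}\Big).
\end{equation}
The secant curvature of $g_{a,\tau}$ is $q+\tau$. By \eqref{eq:secant} and continuity at $r=0$,
\begin{equation}\label{eq:sip}
w\in S(g_{a,\tau})\iff \nabla_y g(w)+\tau y=a\quad\text{and}\quad q(w,\xi)+\tau\ge0\ \text{ for all }\xi\in\Xi .
\end{equation}

Fix $M\ge1$, and let $\BB$ be the closed ball of radius $M$ centered at the origin of $\RR^d$. By \eqref{eq:secant} and Assumption~\ref{ass:data}(ii), there is $R$ such that $q(w,\xi)>0$ whenever $w\in\BB$ and $|r|\ge R$. Only the compact set $\Xi_M=\{\xi\in\Xi:|r|\le R\}$ therefore matters on $\BB$.

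\begin{definition}[Backward error]
For $w\in\BB$, set
\[
\tau(w)=\max\Big\{0,\max_{\xi\in\Xi_M}\big(-q(w,\xi)\big)\Big\},\qquad a(w)=\nabla_y g(w)+\tau(w)y,\qquad
\rho(w)=\|a(w)\|+2M\tau(w).
\]
\end{definition}

\begin{lemma}[Two formulas for the backward error]\label{lem:rho}
For $w\in\BB$,
\begin{equation}\label{eq:rhomin}
\rho(w)=\min\big\{\|a\|+2M\tau:\ \tau\ge0,\ w\in S(g_{a,\tau})\big\},
\end{equation}
and the minimum is attained at $(a(w),\tau(w))$. Moreover $\rho(w)=\max_\omega\psi_\omega(w)$, where $\omega=(v,\lambda,\xi)$ ranges over the compact set $\{\|v\|\le1\}\times[0,1]\times\Xi_M$ and
\[
\psi_\omega(w)=\ip{v}{\nabla_y g(w)}-\lambda\,\big(2M+\ip{v}{y}\big)\,q(w,\xi).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:sip}, the admissible pairs in \eqref{eq:rhomin} are $(\nabla_y g(w)+\tau y,\tau)$ with $\tau\ge\tau(w)$. Their cost increases with $\tau$, since $\|y\|\le M$. Next, $2M+\ip{v}{y}>0$, so the maximum of $\psi_\omega(w)$ over $(\lambda,\xi)$ is $\ip{v}{a(w)}+2M\tau(w)$. Maximizing over $v$ gives $\rho(w)$.
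\end{proof}

Thus $\rho$ is continuous and vanishes exactly on $S(g)\cap\BB$. Let $L\ge1$ bound the norms of the gradients and Hessians of $f$ and of all $\psi_\omega$ on $\BB$. It can be expressed through $M$ and bounds on the derivatives of $f$ and $g$ on a ball, with no factor involving the dimension. The function $\rho+\frac L2\|\cdot\|^2$ is convex on $\BB$.

\subsection{A bilevel gradient algorithm}

\paragraph{The lower-level test.}
A \emph{test} at $w\in\BB$ with tolerance $\eta$ returns $\xi\in\Xi_M$ such that $\hat\tau:=\max\{0,-q(w,\xi)\}\ge\tau(w)-\eta$. Take $\lambda=1$ if $\hat\tau>0$ and $\lambda=0$ otherwise, and let $v$ be a unit vector aligned with $\nabla_y g(w)+\hat\tau y$. Then $\omega=(v,\lambda,\xi)$ satisfies
\begin{equation}\label{eq:test}
\psi_\omega(w)=\|\nabla_y g(w)+\hat\tau y\|+2M\hat\tau\ \ge\ \rho(w)-3M\eta .
\end{equation}
We assume that $\omega$ is chosen by a fixed Borel rule.

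For $\Sl$, a test is an approximate smallest eigenvector of $\nabla^2_{yy}g(w)$. For $\Sg$, it takes $O(\log(1/\eta))$ lower-level solves, by bisection. Indeed, given $t\ge0$, minimize $g_{a,t}(x,\cdot)$ with $a=\nabla_y g(w)+ty$. If $y$ is a minimizer, then $\tau(w)\le t$. Otherwise a better point $y+ru$ satisfies $q(w,(u,r))<-t$. A search over a grid of $\Xi_M$ is another valid test.

\paragraph{Backward error strategy.}
Given a penalty parameter $\kappa$ and a step size $\alpha$, set
\begin{equation}\label{eq:prox}
P=f+\kappa\rho,\qquad F(w)=w-\alpha\nabla f(w),\qquad
\Pi(s)=\argmin_{w\in\BB}\Big\{\tfrac12\|w-s\|^2+\alpha\kappa\rho(w)\Big\}.
\end{equation}
Our method is a perturbed proximal gradient method for $P$. Its inner loop approximates $\Pi$ by subgradient steps.

\renewcommand{\thealgorithm}{LLC}
\begin{algorithm}[H]
\caption{Lower-level correction $\cB^k(s)$}\label{alg:inner}
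\begin{algorithmic}[1]
\REQUIRE $s\in\RR^d$, $k\ge1$.
\STATE $z_0\gets\proj_\BB(s)$
\FOR{$j=0,\dots,k-1$}
\STATE obtain $\omega_j$ from a test at $z_j$ with tolerance $1/k$
\STATE $z_{j+1}\gets\proj_\BB\Big(z_j-\frac{2}{j+2}\big(z_j-s+\alpha\kappa\nabla\psi_{\omega_j}(z_j)\big)\Big)$
\ENDFOR
\RETURN $z_k$
\end{algorithmic}
\end{algorithm}

\renewcommand{\thealgorithm}{BEBG}
\begin{algorithm}[H]
\caption{Backward Error Bilevel Gradient method}\label{alg:outer}
\begin{algorithmic}[1]
\REQUIRE $w_0\in S(g)$, noise radii $(\sigma_\ell)$, inner iteration counts $(k_\ell)$.
\FOR{$\ell=0,1,\dots$}
\STATE draw $\zeta_\ell$ uniformly in the unit ball of $\RR^d$, independently of the past
\STATE $s_\ell\gets w_\ell-\alpha\nabla f(w_\ell)+\sigma_\ell\zeta_\ell$ \hfill $\rhd$ one upper-level step
\STATE $w_{\ell+1}\gets\cB^{k_\ell}(s_\ell)$ \hfill $\rhd$ $k_\ell$ lower-level steps
\ENDFOR
\end{algorithmic}
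\end{algorithm}

The gradient $\nabla\psi_\omega$ needs only values, gradients and Hessian--vector products of $g$ when $r\ne0$, and one third directional derivative when $r=0$. No Hessian is inverted.

\begin{assumption}[Parameters]\label{ass:param}
The numbers $M\ge1$, $\kappa\ge1$ and $\alpha>0$ are rational, and
\[
\{f\le f(w_0)+2\}\subset\inte\BB,\qquad \alpha\kappa L\le\tfrac14 .
\]
The sequence $(\sigma_\ell)$ is positive and nonincreasing, $\sum_\ell\sigma_\ell^2\le\alpha/8$, and $k_\ell\ge49M^2(\ell+1)/\sigma_\ell^2$.
\end{assumption}

We write $\Delta=f(w_0)+2-\inf f$. Under Assumption~\ref{ass:param}, the objective defining $\Pi(s)$ is $\frac34$-strongly convex. Rationality serves only to make one null set of tilts work for all parameters. Feasibility of $w_0$ is used only through the inequality $\kappa\rho(w_0)\le1$.

\section{Secant constraint qualification and the lower-level routine}

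\subsection{Secant constraint qualification}

Let $J(w)\in\RR^{m\times d}$ be the Jacobian of $\nabla_y g$ with respect to $w$, and let $I(w)=\{\xi\in\Xi:q(w,\xi)=0\}$. At a feasible point, $I(w)$ is compact. It records the null directions of the Hessian and, for $\Sg$, the other global minimizers.

\begin{definition}[Secant QC]\label{def:qc}
The function $g$ satisfies the \emph{secant qualification condition} if, at every $w\in S(g)$,
\begin{enumerate}[label=(\alph*),nosep]
\item $J(w)$ is surjective;
\item some $e\in\ker J(w)$ satisfies $\ip{\nabla_w q(w,\xi)}{e}>0$ for all $\xi\in I(w)$.
\end{enumerate}
\end{definition}

This is the Mangasarian--Fromovitz condition for the semi-infinite system \eqref{eq:sip}. It says that the leader can keep $y$ critical while breaking all ties in its favor.

\begin{example}
If $g(x,\cdot)$ is Morse for all $x$, then $\nabla^2_{yy}g\succ0$ on $\Sl(g)$. Hence (a) holds and (b) is vacuous. For the relaxation, the Secant QC therefore contains the Morse parametric condition of \cite{BLPV}.
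\end{example}

\subsection{Genericity of the secant qualification condition}

\begin{theorem}[Genericity]\label{th:generic}
Let $g$ be $C^\infty$, or $C^4$ and semi-algebraic. Suppose that $g$ is bounded below on $\{\|x\|\le M\}\times\RR^m$ for every $M$. Then $g_{a,\tau}$ satisfies Assumption~\ref{ass:data}(ii) and the Secant QC for almost every $(a,\tau)\in\RR^m\times(0,\infty)$. In the semi-algebraic case, this holds on an open dense set of full measure.
\end{theorem}
\begin{proof}
Assumption~\ref{ass:data}(ii) holds for all $\tau>0$. Define $\Phi_0(w,t)=(\nabla_y g(w)+ty,\ t)\in\RR^{m+1}$. For $1\le j\le n+1$, let $\Lambda_j$ be the relative interior of the unit simplex of $\RR^j$. On the manifold $\RR^d\times\Xi^j\times\Lambda_j$, define
\[
\Gamma(w,\xi_1,\dots,\xi_j,\lambda)=-\sum_{i=1}^j\lambda_i\,q(w,\xi_i),\qquad
G=\nabla_y g(w)+\Gamma y,\qquad \Phi_j=(G,\Gamma).
\]
We claim that if the condition fails for $g_{a,\tau}$, then $(a,\tau)$ is a critical value of one of $\Phi_0,\dots,\Phi_{n+1}$. Let it fail at $w\in S(g_{a,\tau})$, and let $J$ be the Jacobian of $\nabla_y g_{a,\tau}$ at $w$.

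If $J$ is not surjective, then $(w,\tau)$ is a critical point of $\Phi_0$ with value $(a,\tau)$.

Otherwise (b) fails, and $I=\{\xi:q(w,\xi)=-\tau\}$ is nonempty and compact. Project the vectors $\nabla_w q(w,\xi)$, $\xi\in I$, onto the $n$-dimensional space $\ker J$. The convex hull of the projections contains $0$, since otherwise a separating vector would satisfy (b). By Carath\'eodory's theorem, there are $j\le n+1$, indices $\xi_i\in I$, $\lambda\in\Lambda_j$ and $p\in\RR^m$ such that
\[
\sum_i\lambda_i\nabla_w q(w,\xi_i)=J^\top p .
\]
At the point $(w,\xi_1,\dots,\xi_j,\lambda)$ we have $\Phi_j=(a,\tau)$. The derivative of $\Gamma$ in $\xi_i$ vanishes there, because $\xi_i$ minimizes $q(w,\cdot)$ on $\Xi$. Its derivative along $\Lambda_j$ vanishes too, because all $q(w,\xi_i)$ are equal. Hence
\[
d\Gamma=-p^\top J\,dw,\qquad dG=J\,dw+y\,d\Gamma,\qquad\text{so that}\qquad
p^\top dG+\big(1-\ip{p}{y}\big)\,d\Gamma=0 .
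\]
The vector $(p,1-\ip{p}{y})$ is nonzero. Thus $d\Phi_j$ is not surjective, which proves the claim.

If $g$ is $C^\infty$, so are the maps $\Phi_j$, and their critical values form a null set by Sard's theorem. If $g$ is $C^4$ and semi-algebraic, the maps $\Phi_j$ are $C^2$ and semi-algebraic by \eqref{eq:secant}. The critical values of a $C^1$ semi-algebraic map form a semi-algebraic set of positive codimension \cite{Ioffe}, and the closure of such a set is null.
\end{proof}

\subsection{Structure of the feasible set under the Secant QC}

\begin{proposition}[Hidden convexity]\label{prop:convex}
Suppose that Assumption~\ref{ass:data}(ii) and the Secant QC hold, and let $\bar w\in S(g)$. There are a diffeomorphism $\Psi$ from an open neighborhood $V$ of $\bar w$ onto an open subset of $\RR^n\times\RR^m$, and a closed convex set $\mathcal K\subset\RR^n$ with nonempty interior, such that
\[
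\Psi(S(g)\cap V)=(\mathcal K\times\{0\})\cap\Psi(V).
\]
Moreover, the points $w\in S(g)$ with $I(w)=\emptyset$ are dense in $S(g)$. In particular, $\Sl(g)$ is the closure of $\{w: y\text{ is a local minimizer of }g(x,\cdot)\}$.
\end{proposition}
\begin{proof}
By (a), we may use $(z,\nabla_y g)\in\RR^n\times\RR^m$ as $C^3$ coordinates near $\bar w$, with $z(\bar w)=0$. On the manifold $\{\nabla_y g=0\}$, regard $q$ as a function of $(z,\xi)$. If $I(\bar w)=\emptyset$, then $q>0$ near $\bar w$ by compactness of the relevant indices, and $\mathcal K=\RR^n$ works.

Otherwise write $z=(z',z_n)$, with the last axis along the vector $e$ of (b). By continuity there are $b,\gamma>0$, a compact neighborhood $\Xi'$ of $I(\bar w)$ and a closed ball $U\subset\RR^{n-1}$ centered at $0$ such that
\[
\partial_{z_n}q\ge\gamma\ \text{ on }U\times[-b,b]\times\Xi',\qquad
|q((z',0),\xi)|<\gamma b\ \text{ on }U\times\Xi' .
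\]
For $(z',\xi)\in U\times\Xi'$, the function $q((z',\cdot),\xi)$ thus has a unique zero $h_\xi(z')$ in $(-b,b)$. The implicit function theorem gives a constant $C$ with $\|\nabla^2h_\xi\|\le2C$, uniformly in $\xi$. Therefore $H(z')=\max_{\xi\in\Xi'}h_\xi(z')+C\|z'\|^2$ is continuous and convex on $U$.

The constraints with $\xi\notin\Xi'$ hold strictly near $\bar w$. Hence $S(g)$ is described there by $\nabla_y g=0$ and $z_n+C\|z'\|^2\ge H(z')$. Take $\Psi=(z',z_n+C\|z'\|^2,\nabla_y g)$, and let $\mathcal K$ be the epigraph of $H$. At points strictly above the graph of $H$ we have $I(w)=\emptyset$, which gives the density. At such points $y$ is a nondegenerate local minimizer, and the last assertion follows.
\end{proof}

For $\Sg$, the condition $I(w)=\emptyset$ implies that $y$ is the only minimizer of $g(x,\cdot)$. Under the Secant QC, the optimistic and pessimistic versions of \eqref{BL} therefore have the same infimum.

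\begin{remark}[Tilts alone are not enough]
Let $g(x,y)=y^4/4-x_1^2y^2/2-x_2y$, with $n=2$ and $m=1$. A direct computation gives $\min_\xi q=y^2-x_1^2$. For every $a$, the set $\Sg(g_{a,0})$ is thus a graph over the double cone $\{|y|\ge|x_1|\}$, and Proposition~\ref{prop:convex} fails at its vertex. The weight decay cannot be dropped from Theorem~\ref{th:generic}.
\end{remark}

\subsection{The backward error and the lower-level routine}

The Secant QC enters the convergence proof only through the next lemma.

\begin{lemma}[Uniform slope of the backward error]\label{lem:slope}
Suppose that Assumption~\ref{ass:data}(ii) and the Secant QC hold. There are $\delta_0,C_0>0$ such that, for each $w\in\inte\BB$ with $0<\rho(w)\le\delta_0$, some $e\in\RR^d$ satisfies
\[
\|e\|\le C_0\,\rho(w),\qquad \rho(w+te)\le(1-t)\rho(w)+o(t)\quad\text{as }t\downarrow0 .
\]
\end{lemma}
\begin{proof}
Since $\rho$ is continuous on the compact set $\BB$, it suffices to find a constant that works for all $w$ near a given $\bar w\in S(g)\cap\BB$. Choose $\bar e\in\ker J(\bar w)$ with $\ip{\nabla_w q(\bar w,\xi)}{\bar e}\ge2$ on $I(\bar w)$.

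Write $\tau=\tau(w)$ and $a=a(w)$, and let $J_w$ be the Jacobian of $\nabla_y g_{0,\tau}$ at $w$. As $w\to\bar w$, we have $\tau\to0$ and $J_w\to J(\bar w)$, which is surjective. Also $\|\nabla_y g(w)\|\le\|a\|+M\tau\le\rho(w)$. For $w$ near $\bar w$, there is thus $e_1$ with
\[
J_we_1=-\nabla_y g(w),\qquad \|e_1\|\le C_1\rho(w),
\]
where $C_1$ does not depend on $w$.

Let $e_2$ be the orthogonal projection of $\bar e$ onto $\ker J_w$, and let $I_w=\{\xi\in\Xi_M:q(w,\xi)=-\tau\}$. As $w\to\bar w$, we have $e_2\to\bar e$, and elements of $I_w$ can only accumulate in $I(\bar w)$. Hence $\ip{\nabla_w q(w,\xi)}{e_2}\ge1$ on $I_w$ for $w$ near $\bar w$. Let $C_2$ bound $\|\nabla_w q\|$ on $\BB\times\Xi_M$, and put
\[
e=e_1+(C_1C_2+2)\,\rho(w)\,e_2 .
\]
Then $\|e\|=O(\rho(w))$ uniformly in $w$, and $\ip{\nabla_w q(w,\xi)}{e}\ge2\rho(w)>\tau$ on $I_w$.

The functions $t\mapsto q(w+te,\xi)+(1-t)\tau$ are nonnegative at $t=0$, and those that vanish there have a positive derivative. By compactness of $\Xi_M$, they are all nonnegative for small $t>0$. Moreover, if $e_y$ is the $y$-component of $e$,
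\[
\nabla_y g(w+te)+(1-t)\tau\,(y+te_y)=a+t(J_we-\tau y)+o(t)=(1-t)a+o(t).
\]
By \eqref{eq:sip}, the pair $\big((1-t)a+o(t),\,(1-t)\tau\big)$ is admissible in \eqref{eq:rhomin} at $w+te$. This gives the result.
\end{proof}

The accuracy of the inner loop needs no qualification. The argument is the standard one for strongly convex subgradient descent.

\begin{lemma}[Accuracy of Algorithm~\ref{alg:inner}]\label{lem:inner}
If $\alpha\kappa L\le\frac14$ and $\dist(s,\BB)\le\frac12$, then $\|\cB^k(s)-\Pi(s)\|\le7M/\sqrt k$.
\end{lemma}
\begin{proof}
Let $\Theta_\omega=\frac12\|\cdot-s\|^2+\alpha\kappa\psi_\omega$, $\Theta=\max_\omega\Theta_\omega$ and $p=\Pi(s)$. On $\BB$ these functions are $\frac12$-strongly convex, and $\|\nabla\Theta_\omega\|\le2M+\frac12+\frac14\le3M$. By \eqref{eq:test}, $\Theta_{\omega_j}(z_j)\ge\Theta(z_j)-\beta$ with $\beta=3M/(4k)$. Setting $D_j=\|z_j-p\|^2$, we get
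\[
\ip{\nabla\Theta_{\omega_j}(z_j)}{z_j-p}\ \ge\ \Theta(z_j)-\beta-\Theta(p)+\tfrac14D_j\ \ge\ \tfrac12D_j-\beta .
\]
The projection is nonexpansive. With $\gamma_j=2/(j+2)$, it follows that
\[
D_{j+1}-2\beta\le(1-\gamma_j)(D_j-2\beta)+9M^2\gamma_j^2 .
\]
Since $\gamma_0=1$, induction gives $D_j-2\beta\le36M^2/(j+2)$ for $j\ge1$. Hence $D_k\le49M^2/k$.
\end{proof}

\section{Convergence of the backward error gradient method}

\subsection{Main convergence results}

\begin{theorem}[Convergence of Algorithm~\ref{alg:outer}]\label{th:main}
Let Assumption~\ref{ass:data} hold. For almost every $c\in\RR^d$, the following is true with $f$ replaced by $f_c$.

Take any $w_0\in S(g)$ and any parameters satisfying Assumption~\ref{ass:param}. There is $\theta_0\in[0,1)$, depending only on $f,g,M,\kappa,\alpha$, with the following property. If $\liminf_\ell\sigma_{\ell+1}/\sigma_\ell>\theta_0$, then almost surely $w_\ell$ converges to a point $w^\star$, with $\|w_\ell-w^\star\|=O(\sigma_\ell)$, and:
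\begin{enumerate}[label=(\roman*)]
\item $w^\star$ is a strong local minimizer of $f$ on $S(g_{a^\star,\tau^\star})$, where $(a^\star,\tau^\star)=(a(w^\star),\tau(w^\star))$ satisfies $\|a^\star\|+2M\tau^\star\le\Delta/\kappa$.
\item If $g$ satisfies the Secant QC, there is $\kappa_0$, depending only on $f,g,w_0,M$, such that $(a^\star,\tau^\star)=0$ whenever $\kappa\ge\kappa_0$. Then $w^\star$ is a strong local minimizer of $f$ on $S(g)$.
\end{enumerate}
\end{theorem}

The condition on the noise holds, without knowledge of $\theta_0$, whenever $\sigma_{\ell+1}/\sigma_\ell\to1$. It also holds for $\sigma_\ell=\sigma_0\theta^\ell$ with $\theta\in(\theta_0,1)$. Combining Theorems~\ref{th:generic} and~\ref{th:main} gives the result announced in the introduction.

\begin{corollary}[Generic bilevel programs]\label{cor:generic}
Let $f$ satisfy Assumption~\ref{ass:data}(i), and let $g$ be as in Theorem~\ref{th:generic}. For almost every $(a,\tau)\in\RR^m\times(0,\infty)$ and then almost every $c\in\RR^d$, the following holds. Run Algorithm~\ref{alg:outer} on $(f_c,g_{a,\tau})$ from any feasible point, under Assumption~\ref{ass:param}, with $\kappa$ large enough and $\sigma_\ell=\sigma_0\theta^\ell$ for some $\theta<1$ close enough to $1$. Then almost surely $\|w_\ell-w^\star\|=O(\theta^\ell)$, where $w^\star$ is a strong local minimizer of $f_c$ on $S(g_{a,\tau})$.
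\end{corollary}

The next result is nonasymptotic and needs no tilt of $f$.

\begin{theorem}[Dimension-free complexity]\label{th:rate}
Let Assumptions~\ref{ass:data} and~\ref{ass:param} hold, let $N\ge1$, and put $\epsilon_N=4\sqrt{\Delta/(\alpha N)}$. For every realization of the noise, there are $\ell\in\{N+1,\dots,2N\}$, a point $p\in\inte\BB$ with $\|p-w_\ell\|\le\sigma_N$, and $(a,\tau)$ with $\tau\ge0$ and $\|a\|+2M\tau\le\Delta/\kappa$, such that $p\in S(g_{a,\tau})$ and
\[
f(w)\ \ge\ f(p)-\epsilon_N\|w-p\|-\frac1{4\alpha}\|w-p\|^2\qquad\text{for all }w\in S(g_{a,\tau})\cap\BB .
\]
If the Secant QC holds, $\kappa\ge\kappa_0$ and $\epsilon_N\le1$, then one can take $(a,\tau)=0$.
\end{theorem}

\begin{remark}[Cost]
With $\kappa$ of order $\Delta/\delta$ and $\alpha$ of order $1/(\kappa L)$, Theorem~\ref{th:rate} gives an $\epsilon$-stationary point for a $\delta$-perturbed lower level in $N=O(L\Delta^2\delta^{-1}\epsilon^{-2})$ outer iterations. For $\sigma_\ell=\sqrt\alpha/(4(\ell+1))$ and the smallest admissible $k_\ell$, this takes $O(M^2N^4/\alpha)$ inner steps in total.

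In Corollary~\ref{cor:generic}, reaching distance $\epsilon$ from $w^\star$ takes $O(\log(1/\epsilon))$ outer iterations and $O(\epsilon^{-2}\log(1/\epsilon))$ inner steps, with constants that depend on the problem and on the run. The proofs use the inner loop only through the accuracy in Lemma~\ref{lem:inner}, so any other solver for the convex program \eqref{eq:prox} may replace it.
\end{remark}

\begin{remark}[Scope]
We give no a priori bound on $\kappa_0$ or $\theta_0$, and the lower level is unconstrained. Local minimality is with respect to the pair $(x,y)$.
\end{remark}

\subsection{Descent of the penalized objective}

Assumptions~\ref{ass:data} and~\ref{ass:param} are in force in this subsection.

\begin{lemma}[Proximal inequality and quasi-descent]\label{lem:descent}
For $s\in\RR^d$, $p=\Pi(s)$ and $w\in\BB$,
\begin{equation}\label{eq:key}
\alpha P(w)\ \ge\ \alpha P(p)+\ip{s-F(p)}{w-p}-\tfrac14\|w-p\|^2 .
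\end{equation}
In particular, if $s=F(w)+\nu$, then
\begin{equation}\label{eq:descent}
\alpha P(p)\ \le\ \alpha P(w)-\tfrac14\|w-p\|^2+\|\nu\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The $\frac34$-strong convexity in \eqref{eq:prox} and the bound $\alpha\|\nabla^2f\|\le\frac14$ give
\begin{align*}
\alpha\kappa\rho(w)&\ge\alpha\kappa\rho(p)+\ip{s-p}{w-p}-\tfrac18\|w-p\|^2,\\
\alpha f(w)&\ge\alpha f(p)+\alpha\ip{\nabla f(p)}{w-p}-\tfrac18\|w-p\|^2 .
\end{align*}
Their sum is \eqref{eq:key}. For \eqref{eq:descent}, use $\ip{F(w)-F(p)}{w-p}\ge\frac34\|w-p\|^2$ and $\ip{\nu}{w-p}\ge-\|\nu\|^2-\frac14\|w-p\|^2$.
\end{proof}

We compare the iterates with the exact proximal points $p_0=w_0$ and $p_{\ell+1}=\Pi(s_\ell)$. Put $\nu_\ell=s_\ell-F(p_\ell)$. Since $\dist(s_\ell,\BB)\le\alpha L+\sigma_\ell\le\frac12$, Lemma~\ref{lem:inner} gives
\begin{equation}\label{eq:err}
\|w_{\ell+1}-p_{\ell+1}\|\le\sigma_\ell/\sqrt{\ell+1}.
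\end{equation}
The map $F$ is $\frac54$-Lipschitz on $\BB$. Thus $\|\nu_0\|\le\sigma_0$ and $\|\nu_\ell\|\le\frac94\sigma_{\ell-1}$ for $\ell\ge1$, so that $\sum_\ell\|\nu_\ell\|^2\le\alpha$. Summing \eqref{eq:descent} with $w=p_\ell$ gives $P(p_\ell)\le f(w_0)+2$ for all $\ell$, and
\begin{equation}\label{eq:sum}
p_\ell\in\{f\le f(w_0)+2\}\subset\inte\BB,\qquad \rho(p_\ell)\le\frac\Delta\kappa,\qquad
\sum_{\ell\ge0}\|p_{\ell+1}-p_\ell\|^2\le4\alpha\Delta .
\end{equation}

\begin{lemma}[Exactness]\label{lem:exact}
Suppose that the Secant QC holds and that $\kappa\ge\kappa_0:=\max\{\Delta/\delta_0,\ C_0(L+2)\}$. If $p\in\inte\BB$ satisfies $\rho(p)\le\Delta/\kappa$ and $P(w)\ge P(p)-\|w-p\|-O(\|w-p\|^2)$ near $p$, then $\rho(p)=0$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:slope} provides a direction $e$ at $p$. Taking $w=p+te$ and letting $t\downarrow0$ gives $L\|e\|-\kappa\rho(p)\ge-\|e\|$. Then $\kappa\le C_0(L+1)$, a contradiction.
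\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Let $v_\ell=s_\ell-F(p_{\ell+1})$. Then $\|v_\ell\|\le\frac54\|p_{\ell+1}-p_\ell\|+\|\nu_\ell\|$, so \eqref{eq:sum} gives
\[
\sum_\ell\|v_\ell\|^2\le\tfrac{25}{2}\alpha\Delta+2\alpha\le16\alpha\Delta .
\]
Hence $\|v_{\ell-1}\|\le\alpha\epsilon_N$ for some $\ell\in\{N+1,\dots,2N\}$. Take $p=p_\ell$ and $(a,\tau)=(a(p),\tau(p))$. The bounds on $p$ and $(a,\tau)$ follow from \eqref{eq:err} and \eqref{eq:sum}. By \eqref{eq:key},
\[
P(w)\ge P(p)-\epsilon_N\|w-p\|-\frac1{4\alpha}\|w-p\|^2\qquad(w\in\BB).
\]
If $w\in S(g_{a,\tau})\cap\BB$, then $\rho(w)\le\rho(p)$ by \eqref{eq:rhomin}, so we may replace $P$ by $f$. The last assertion is Lemma~\ref{lem:exact}.
\end{proof}

\subsection{Convergence proof of Algorithm~\ref{alg:outer}}\label{sec:proof}

The map $\Pi$ is the gradient of the conjugate of the $\frac34$-strongly convex function equal to $\frac12\|\cdot\|^2+\alpha\kappa\rho$ on $\BB$ and to $+\infty$ elsewhere. It is therefore $\frac43$-Lipschitz, and its derivative is symmetric positive semidefinite wherever it exists.

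Let $T=\Pi\circ F$. Call a fixed point $w^\star$ of $T$ \emph{regular} if $\Pi$ is differentiable at $s^\star=F(w^\star)$ and $1$ is not an eigenvalue of
\[
K=BA,\qquad\text{where }A=D\Pi(s^\star),\quad B=\mathrm{Id}-\alpha\nabla^2f(w^\star).
\]

\begin{lemma}[Regularity for almost every tilt]\label{lem:tilt}
For almost every $c$, the following holds for all rational $(M,\kappa,\alpha)$ such that the objective in \eqref{eq:prox} is $\frac34$-strongly convex: every fixed point of the map $T$ associated with $f_c$ is regular.
\end{lemma}
\begin{proof}
By countability we may fix $(M,\kappa,\alpha)$. This fixes $\Pi$, which does not depend on $f$. With $F$ built from the untilted $f$, define the Lipschitz map
\[
\mathcal N(s)=\frac{s-F(\Pi(s))}{\alpha},\qquad s\in\RR^d .
\]
Let $Z_1$ be the set where $\Pi$ is not differentiable. Let $Z_2$ be the set where $\Pi$ is differentiable and $D\mathcal N$ is singular. By Rademacher's theorem $Z_1$ is null, hence so is $\mathcal N(Z_1)$. By the area formula $\mathcal N(Z_2)$ is null; see \cite[Chapter~3]{EG} for both facts.

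Let $c\notin\mathcal N(Z_1\cup Z_2)$, and let $w^\star$ be a fixed point for $f_c$. Then $s^\star=F(w^\star)+\alpha c$ satisfies $\Pi(s^\star)=w^\star$ and $\mathcal N(s^\star)=c$. So $\Pi$ is differentiable at $s^\star$, and $\alpha D\mathcal N(s^\star)=\mathrm{Id}-BA$ is invertible.
\end{proof}

From now on we write $f$ for such an $f_c$, and impose Assumption~\ref{ass:param}. At a fixed point, $DT(w^\star)=AB$ has the same eigenvalues as $K$. Thus $\mathrm{Id}-DT(w^\star)$ is invertible and $w^\star$ is an isolated fixed point. The fixed points form a closed subset of $\BB$, so there are finitely many.

Since $B\succ0$, the matrix $K$ is self-adjoint and positive semidefinite for the inner product $\ip{\cdot}{B^{-1}\cdot}$. Its eigenvalues therefore lie in $[0,1)\cup(1,\infty)$. Call $w^\star$ \emph{stable} if they are all less than $1$. Let $\theta_0$ be the largest eigenvalue less than $1$ over all fixed points, or $0$ if there is none. Fix $\theta$ with
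\[
\theta_0<\theta<\liminf_\ell\sigma_{\ell+1}/\sigma_\ell\le1 .
\]

\begin{lemma}[Convergence and rate]\label{lem:conv}
For every realization of the noise, $p_\ell$ and $w_\ell$ converge to a fixed point $w^\star$ of $T$. Moreover $\|s_\ell-s^\star\|=O(\sigma_\ell)$ and $\|w_\ell-w^\star\|=O(\sigma_\ell)$.
\end{lemma}
\begin{proof}
We have $p_{\ell+1}=\Pi(F(p_\ell)+\nu_\ell)$, with $\nu_\ell\to0$ and $p_{\ell+1}-p_\ell\to0$. So every cluster point of $(p_\ell)$ is a fixed point. A bounded sequence with vanishing increments and finitely many cluster points converges. Hence $p_\ell$ and $w_\ell$ tend to a fixed point $w^\star$, and $h_\ell:=s_\ell-s^\star\to0$.

The map $F\circ\Pi$ fixes $s^\star$ and has derivative $K$ there. By \eqref{eq:err},
\begin{equation}\label{eq:lin}
h_{\ell+1}=Kh_\ell+\sigma_{\ell+1}\zeta_{\ell+1}+o(\|h_\ell\|+\sigma_\ell).
\end{equation}
Let $|\cdot|$ be the norm of the inner product $\ip{\cdot}{B^{-1}\cdot}$. Decompose $h=h^-+h^+$ orthogonally along the eigenvalues below and above $1$. For some $\mu_0>1$, we have $|Kh^-|\le\theta_0|h^-|$ and $|Kh^+|\ge\mu_0|h^+|$. Put
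\[
\eta=\min\{\theta-\theta_0,\ \mu_0-1\},\qquad m_\ell=\max\{|h_\ell^-|,\ |h_\ell^+|,\ C\sigma_\ell\}>0 .
\]
If $C$ is large enough, \eqref{eq:lin} gives $|h_{\ell+1}-Kh_\ell|\le\eta m_\ell$ for all large $\ell$. For these $\ell$,
\[
|h^-_{\ell+1}|\le\theta m_\ell,\qquad |h^+_{\ell+1}|\ge\mu_0|h_\ell^+|-\eta m_\ell .
\]
Suppose that $|h^+_\ell|=m_\ell$ for one such $\ell$. Then $|h^+_{\ell+1}|\ge m_\ell\ge\max\{|h^-_{\ell+1}|,C\sigma_{\ell+1}\}$, so $|h^+_{\ell+1}|=m_{\ell+1}\ge m_\ell$. By induction the sequence $(m_\ell)$ is nondecreasing from then on, which contradicts $m_\ell\to0$.

Hence, for large $\ell$, the maximum defining $m_{\ell+1}$ is not attained by $|h^+_{\ell+1}|$, and $m_{\ell+1}\le\max\{\theta m_\ell,C\sigma_{\ell+1}\}$. Since eventually $\sigma_{\ell+1}\ge\theta\sigma_\ell$, we get
\[
m_{\ell+1}/\sigma_{\ell+1}\le\max\{m_\ell/\sigma_\ell,\ C\}.
\]
Thus $h_\ell=O(\sigma_\ell)$. Finally $\|w_{\ell+1}-w^\star\|\le\frac43\|h_\ell\|+\sigma_\ell=O(\sigma_{\ell+1})$.
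\end{proof}

\begin{lemma}[Unstable points are avoided]\label{lem:avoid}
If $w^\star$ is a fixed point that is not stable, the event $E=\{w_\ell\to w^\star\}$ has probability zero.
\end{lemma}
\begin{proof}
Choose a unit vector $b$ with $K^\top b=\mu b$ and $\mu>1$. On the whole probability space, define $u_\ell=\ip{b}{s_\ell-s^\star}$ and
\[
X_\ell=\frac1{\sigma_\ell}\Big(u_\ell+\sum_{j\ge1}\mu^{-j}\sigma_{\ell+j}\ip{b}{\zeta_{\ell+j}}\Big).
\]
On $E$, Lemma~\ref{lem:conv} and \eqref{eq:lin} give
\[
u_{\ell+1}=\mu u_\ell+\sigma_{\ell+1}\ip{b}{\zeta_{\ell+1}}+\varepsilon_\ell,\qquad \varepsilon_\ell=o(\sigma_\ell),\qquad u_\ell\to0 .
\]
Solving this recursion for $u_\ell$ yields $\sigma_\ell X_\ell=-\sum_{j\ge1}\mu^{-j}\varepsilon_{\ell+j-1}$. Since $(\sigma_\ell)$ is nonincreasing, $X_\ell\to0$ on $E$.

On the other hand, $u_\ell$ depends only on $\zeta_0,\dots,\zeta_\ell$. Conditionally on all $\zeta_i$ with $i\ne\ell+1$, the variable $X_\ell$ is an affine function of $\ip{b}{\zeta_{\ell+1}}$, with slope at least $\theta/\mu$ for large $\ell$. The variable $\ip{b}{\zeta_{\ell+1}}$ has a bounded density that does not depend on $\ell$. So there is $C$ such that $\PP(|X_\ell|\le\eta)\le C\eta$ for all large $\ell$ and all $\eta>0$. Fatou's lemma gives
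\[
\PP(E)\le\liminf_\ell\PP(|X_\ell|\le\eta)\le C\eta .
\]
Letting $\eta\downarrow0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $c$ as in Lemma~\ref{lem:tilt}. There are finitely many fixed points. By Lemmas~\ref{lem:conv} and~\ref{lem:avoid}, the sequence $w_\ell$ converges almost surely, at the stated rate, to a stable one, $w^\star$. By \eqref{eq:sum}, $w^\star\in\inte\BB$ and $\rho(w^\star)\le\Delta/\kappa$.

The spectral radius of $DT(w^\star)$ is less than $1$. Hence, in a suitable norm, $T$ reduces the distance to $w^\star$ by a fixed factor near $w^\star$. For $w$ near $w^\star$ we therefore have $T^j(w)\to w^\star$ and $\|T(w)-w\|\ge\gamma\|w-w^\star\|$, with a constant $\gamma>0$. Applying \eqref{eq:descent} with $\nu=0$ along this orbit gives
\[
P(w)\ \ge\ P(T(w))+\frac1{4\alpha}\|T(w)-w\|^2\ \ge\ P(w^\star)+\frac{\gamma^2}{4\alpha}\|w-w^\star\|^2 .
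\]
By Lemma~\ref{lem:rho}, the set $S(g_{a^\star,\tau^\star})$ contains $w^\star$, and $\rho(w)\le\rho(w^\star)$ at each of its points in $\BB$. On this set, the displayed inequality thus holds with $f$ in place of $P$. This proves (i). Since $w^\star$ is a local minimizer of $P$, (ii) follows from Lemma~\ref{lem:exact}.
\end{proof}

\section{Hysteresis of the single-step multi-step strategy}\label{sec:cycle}

Let $\cA^k(x,y)$ be the result of $k$ gradient steps of size $\alpha_g$ on $g(x,\cdot)$ started at $y$, and let $\varphi^k(x,y)=f(x,\cA^k(x,y))$. The single-step multi-step method of \cite{BLPV} is
\begin{equation}\label{SMBG}\tag{SMBG}
y_{\ell+1}=\cA^k(x_\ell,y_\ell),\qquad x_{\ell+1}=x_\ell-\alpha_f\nabla_x\varphi^k(x_\ell,y_\ell).
\end{equation}
Take $n=m=1$ and
\[
f^0(x,y)=\frac{x^2}{20}+\frac{y^2}{2},\qquad g^0(x,y)=W(y)-xy,\qquad W(y)=\frac{y^2}2-2\sqrt{1+y^2}.
\]
These data meet every assumption of \cite[Theorem~4.2]{BLPV}, except that $g^0(x,\cdot)$ fails to be Morse at two values of $x$. Here $\Sg(g^0)=\{(W'(y),y):|y|\ge\sqrt3\}$, and the solutions of \eqref{BL} are $(0,\pm\sqrt3)$.

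\begin{theorem}[Robust oscillation]\label{th:cycle}
Let $f,g$ be $C^2$ functions whose first and second partial derivatives are within $1/400$ of those of $f^0,g^0$ on $Q=[-1,1]\times[-3,3]$. Let $0<\alpha_g\le\frac12$ and $k\ge1/\alpha_g$. For every small enough $\alpha_f>0$, every orbit of \eqref{SMBG} started in $D=[-0.4,0.6]\times[\frac34,3]$ or in $-D$ stays in $Q$ and visits both
\[
D'=[0.43,0.52]\times[\tfrac34,3]\qquad\text{and}\qquad -D'
\]
infinitely often.
\end{theorem}
\begin{proof}
The function $W'$ is odd and $|W''|\le1$. With $\bar y=(2^{2/3}-1)^{1/2}>\frac34$, it decreases on $[-\bar y,\bar y]$ and increases on $[\bar y,\infty)$. Moreover
\[
W'(\tfrac12)>-0.395,\qquad W'(\tfrac34)=-0.45,\qquad W'(\bar y)>-0.46,\qquad W'(3)>1.1 .
\]
For $|x|\le1$, the map $y\mapsto y-\alpha_g\partial_y g(x,y)$ has derivative at least $1-\frac32\alpha_g>0$ on $[-3,3]$, and it sends this interval into itself. Its orbits are therefore monotone. Its derivative in $x$ is at least $\alpha_g/2$, so on $Q$
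\[
\partial_x\cA^k\ \ge\ \frac{\alpha_g}{2}\sum_{j<k}\big(1-\tfrac32\alpha_g\big)^j\ \ge\ \frac{1-e^{-3/2}}{3}\ \ge\ \frac14 .
\]
Let $(x_+,y_+)$ be the successor of $(x,y)\in Q$. We record three facts.
\begin{enumerate}[label=(\alph*)]
\item If $y_+\ge\frac12$, then $x_+\le x-0.02\,\alpha_f$. Indeed, $\partial_x\varphi^k\ge-\frac1{10}-\frac1{400}+\frac14\big(\frac12-\frac1{400}\big)\ge0.02$.
\item If $x\ge-0.44$ and $y\ge\frac34$, then $y_+\ge\frac34$. Indeed, $\partial_y g(x,\frac34)<0$.
\item If $x\le-0.5$ and $y\ge-\frac34$, or if $x\le-0.42$ and $-\frac34\le y\le\frac12$, then $y_+\le y-0.02\,\alpha_g$. Indeed, in both cases $\partial_y g(x,y)\ge0.02$, and the inner orbit is monotone.
\end{enumerate}
Put $N=\lceil200/\alpha_g\rceil$. Take $\alpha_f$ so small that $|x_+-x|\le0.01/(N+1)$ on $Q$.

Start in $D$, and let $\ell^\star$ be the first index with $y_{\ell^\star}<\frac12$. By (a), $x_\ell$ decreases by at least $0.02\,\alpha_f$ per step for $\ell<\ell^\star$. By (c), once $x_\ell\le-0.5$, the index $\ell^\star$ is reached within $N$ steps. Thus $\ell^\star$ is finite, and $x_\ell\ge-0.51$ for $\ell\le\ell^\star$.

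By (b), some $x_\ell$ with $\ell<\ell^\star$ is less than $-0.44$, so $x_{\ell^\star-1}<-0.44$. It follows that $x_\ell\in[-0.52,-0.43]$ for $\ell^\star\le\ell\le\ell^\star+N$. By (c), $y_\ell\le-\frac34$ for one of these indices. The orbit has then reached $-D'\subset-D$ without leaving $Q$.

The hypotheses are invariant under $(x,y)\mapsto(-x,-y)$. So an orbit started in $-D$ reaches $D'\subset D$, and the cycle repeats.
\end{proof}

The hypergradient describes the current branch of minimizers and carries no information about where that branch ends. The leader follows it until the follower falls into the other well, and is then driven back. Theorem~\ref{th:cycle} covers $(f^0_c,g^0_{a,\tau})$ for all small $(a,\tau,c)$. On almost all of these problems with $\tau>0$, Algorithm~\ref{alg:outer} converges to a strong local minimizer of \eqref{BL}, by Corollary~\ref{cor:generic}.

\end{document}
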